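# Tight Quantum Bounds for $(k,z)$-Clustering and Dimension Reduction

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ points, the $(k,z)$-clustering problem asks for $k$ centers minimizing the sum of the $z$-th powers of the distances from the points to the centers. Xue, Chen, Li, and Jiang [ICML 2023] showed that in $\mathbb{R}^d$ a quantum computer can construct a coreset, and hence a constant-factor approximation, by accessing points only $\tilde O(\sqrt{nk})$ times. They asked whether such a bound is possible in general metric spaces. Moreover, their running time and that of the later algorithm of Song, Woodruff, and Zhang are at least linear in $d$.

We determine the quantum query complexity of constant-factor clustering in both settings, up to polylogarithmic factors. In general metric spaces it is $\tilde\Theta(k\sqrt n)$ distance queries, which answers the question in the negative. In $\mathbb{R}^d$ it is $\tilde\Theta(\sqrt{nkd})$ coordinate queries, so the quadratic speedup extends to the dimension. The running times match these bounds, apart from an additive $k^{1+\delta}$ in the Euclidean case, for any constant $\delta>0$.

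The Euclidean result rests on a quantum algorithm for dimension reduction. It embeds $n$ points of $\mathbb{R}^d$ into $O(\epsilon^{-2}\log n)$ dimensions, preserving all distances up to $1\pm\epsilon$, in $\tilde O(n\sqrt d/\epsilon^3)$ time. For constant $\epsilon$ this is optimal up to polylogarithmic factors, whereas classical algorithms need $\Omega(nd)$ time.

## 1 Introduction

Center-based clustering summarizes a data set by a few representatives. In the $(k,z)$-clustering problem we choose a set $X$ of at most $k$ centers so as to minimize $\sum_p \operatorname{dist}(p,X)^z$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Large instances are usually first compressed to a *coreset*, a small weighted subset on which every choice of centers has almost the same cost as on the whole input.

**Classical algorithms.** In a metric space given by a distance oracle, Mettu and Plaxton [MP04] compute a constant-factor approximation in $\tilde O(nk)$ time and prove that $\Omega(nk)$ queries are necessary. In $\mathbb{R}^d$, a classical algorithm must read $\Omega(nd)$ coordinates already for $k=2$, because a single coordinate can turn a point into an outlier that needs its own center.

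**Quantum clustering algorithms.** One line of work accelerates Lloyd's iteration or $k$-means++, with running times that depend polynomially on norms, condition numbers, or the aspect ratio of the data [KLLP19, CDLT23, SJ25]. The $1$-median problem for arbitrary distances was studied in [BDGT11].

Worst-case sublinear algorithms for general $k$ were introduced by Xue, Chen, Li, and Jiang [XCLJ23]. For $k$-median and $k$-means in $\mathbb{R}^d$ they construct $\epsilon$-coresets in time $\tilde O(\sqrt{nk}\,d^{3/2}/\epsilon)$ or $\tilde O(\sqrt{nk}\,d/\epsilon^4)$, plus classical processing polynomial in $k$. They also prove an $\Omega(\sqrt{nk})$ lower bound. Song, Woodruff, and Zhang [SWZ25] obtain time $\tilde O(\sqrt n\,d\,k^{(2z+3)/(z+2)}/\epsilon)$. Both algorithms read every point they access in full. The algorithm of [XCLJ23] also relies on locality-sensitive hashing, and its authors leave open whether $\tilde O(\sqrt{nk})$ time is possible in general metric spaces.

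**Dimension reduction.** The Johnson–Lindenstrauss lemma [JL84] reduces the dimension to $O(\log n)$, and the reduction can be applied in $\tilde O(nd)$ time [AC09]. Earlier quantum versions of the lemma [HMS11, Sen18] act on quantum states and do not produce classical coordinates. Herold, Nanongkai, Spoerhase, Varma, and Wu [HNSVW25] answer nearest neighbor queries classically in $\tilde O(n)$ time, which can be sublinear in $d$, after preprocessing the entire data set. To our knowledge, no earlier algorithm computes a low-distortion embedding from coordinate queries in time sublinear in $nd$.

> What is the quantum complexity of constant-factor $(k,z)$-clustering in general metric spaces and in high-dimensional Euclidean spaces?

### 1.1 Our Contributions

We answer this question up to polylogarithmic factors. Throughout, $z\ge1$ is a constant and $\zeta:=\max(2,z)$. Coordinates and metric distances are integers of absolute value at most $\Delta$, and $\tilde O(\cdot)$ hides factors polylogarithmic in $nd\Delta/\epsilon$. All algorithms succeed with high probability.

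Our central tool is the following embedding algorithm.

**Theorem 1.1.** *There is a quantum algorithm that, given coordinate queries to $x_1,\dots,x_n\in\mathbb{R}^d$, a set $S\subseteq[n]$, and $\epsilon\in(0,\frac12]$, computes in $\tilde O(|S|\sqrt d/\epsilon^3)$ time a map $\phi:S\to\mathbb{R}^m$ with $m=O(\epsilon^{-2}\log n)$ such that*
$$(1-\epsilon)\|x_p-x_q\|_2\le\|\phi(p)-\phi(q)\|_2\le(1+\epsilon)\|x_p-x_q\|_2\qquad\text{for all }p,q\in S.$$
*Afterwards, for any $p\in[n]$, it computes in $\tilde O(\sqrt d/\epsilon^3)$ time a vector $\phi(p)$ satisfying the same inequalities for all $q\in S$.*

The output is classical. Thus any classical approximation algorithm for spanning trees, closest pairs, or nearest neighbors can be run on it, and the dimension costs only $\tilde O(\sqrt d)$ per point. For clustering we can also avoid most of the points.

**Theorem 1.2.** *There is a quantum algorithm that, given coordinate queries to $n$ points in $\mathbb{R}^d$, computes an $\epsilon$-coreset of size $\tilde O(k\epsilon^{-\zeta-2})$ in $\tilde O(\sqrt{nkd}\,\epsilon^{-\zeta-2})$ time. For every constant $\delta>0$, an $O(1)$-approximate solution can be computed with $\tilde O(\sqrt{nkd})$ queries in $\tilde O(\sqrt{nkd}+k^{1+\delta})$ time.*

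**Theorem 1.3.** *There is a quantum algorithm that, given distance queries to an $n$-point metric space, computes an $\epsilon$-coreset of size $\tilde O(k\epsilon^{-\zeta})$ in $\tilde O(k\sqrt n\,\epsilon^{-\zeta})$ time. An $O(1)$-approximate solution can be computed in $\tilde O(k\sqrt n)$ time.*

The dependence of the query bounds on $n$, $k$, and $d$ is tight in all three theorems.

**Theorem 1.4.** *Let $2\le k\le n/20$, $\rho\ge3$, and $\Delta>\rho n$. Consider a quantum algorithm that with probability at least $2/3$ returns a $\rho$-approximate solution, or one that returns a $\frac12$-coreset of size at most $n/20$. It must make*

- *$\Omega(k\sqrt n)$ distance queries in general metric spaces, and*
- *$\Omega(\sqrt{nkd})$ coordinate queries in $\mathbb{R}^d$.*

*Moreover, embedding $n$ points of $\mathbb{R}^d$ with any finite distortion requires $\Omega(n\sqrt d)$ coordinate queries.*

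**Comparison with previous bounds.** For $k$-median and $k$-means, Theorem 1.2 improves the $\tilde O(\sqrt{nk}\,d/\epsilon^4)$ time of [XCLJ23] by a factor of $\sqrt d$, with the same coreset size. We report centers and coreset points by their indices. Writing out their coordinates costs another $O(d)$ operations each. We do not claim an optimal dependence on $\epsilon$, and the other two earlier bounds quoted above are better in that parameter.

### 1.2 Structure of the Paper

Section 2 explains the ideas, and Section 3 fixes the model and the tools we cite. Section 4 proves Theorem 1.1. Section 5 constructs the coresets, and Section 6 extracts $k$ centers from them, which completes Theorems 1.2 and 1.3. Section 7 proves Theorem 1.4.

## 2 Technical Overview

### 2.1 Basis of Our Algorithms

A coreset can be built from polylogarithmically many batches of $\tilde O(k)$ samples. The sampling probability of a point depends on its nearest neighbor in a set $S$ of $\tilde O(k)$ earlier samples. With amplitude amplification, a batch costs $\tilde O(\sqrt{nk})$ nearest neighbor computations. This is also the starting point of [XCLJ23].

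In a metric space, quantum minimum finding locates a nearest neighbor in $\tilde O(\sqrt k)$ time. In $\mathbb{R}^d$ we have only $\tilde O(\sqrt d)$ time, which is too little to read the query point.

### 2.2 Challenges in High Dimensions

Amplitude estimation approximates a random projection of a vector $v$ in $\tilde O(\sqrt d/\eta)$ time, with additive error $\eta\|v\|_2$. Applied to the points themselves, this destroys all distances much smaller than their norms. We therefore project only *differences* between nearby points, which raises two problems.

**Finding nearby points.** We descend a randomly shifted quadtree and, at each node, project the difference to a reference point of that node. The error then shrinks together with the diameter of the node. A logarithmic number of trees yields a nearest neighbor oracle and a sparse spanner, both with polylogarithmic distortion.

**Making the measurements consistent.** Noisy differences need not sum to zero around a cycle, so they do not define an embedding. We treat the measurement on each spanner edge as an interval constraint. The true projection satisfies all these constraints, and some solution can be found by a negative-weight shortest path computation. The error of *any* solution is Lipschitz along the spanner, and so it is small for every pair of points.

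### 2.3 From Nearest Neighbors to Clustering

Our oracle is only polylogarithmically accurate, and its answer on a fixed point is random. We compensate for the inaccuracy by oversampling. We handle the randomness by sampling triples, each consisting of a point and an answer of the oracle, so that clusters become fractional.

In a metric space, reading all distances within the coreset would cost about $k^2$ queries, which exceeds $k\sqrt n$ for large $k$. We instead implement the greedy algorithm of Mettu and Plaxton [MP03] in $\tilde O(k^{3/2})$ time.

### 2.4 Lower Bounds

The hard metric has $k/2$ large clusters and $k/2$ outliers. Finding the outliers takes about $\sqrt{nk}$ tests, and testing a point means searching through the $k/2$ clusters. An adversary argument shows that these costs multiply, even though the algorithm may compare arbitrary pairs of points.

## 3 Preliminaries

Points are identified with their indices in $[n]$, and $k\le n$.

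- In the *Euclidean setting*, a query $(p,i)$ returns the $i$-th coordinate of $x_p$, we have $\operatorname{dist}(p,q)=\|x_p-x_q\|_2$, and centers range over $\mathbb{R}^d$.
- In the *metric setting*, a query $(p,q)$ returns $\operatorname{dist}(p,q)$, centers range over $[n]$, and we put $d=1$.

Points may coincide. All nonzero distances between input points lie in $[1,D]$, where $D:=2\Delta\sqrt d$.

**Definition 3.1 (clustering and coresets).** Let $\operatorname{cost}(X):=\sum_{p}\operatorname{dist}(p,X)^z$, and let $\mathrm{OPT}$ be its minimum over $|X|\le k$. A set of at most $k$ centers is *$\rho$-approximate* if its cost is at most $\rho\cdot\mathrm{OPT}$. An *$\epsilon$-coreset* is a multiset $\Omega$ of input points with weights $w>0$ such that $\sum_{p\in\Omega}w(p)\operatorname{dist}(p,X)^z\in(1\pm\epsilon)\operatorname{cost}(X)$ whenever $1\le|X|\le k$.

**Model.** As in [AW22, XCLJ23, SWZ25], queries can be made in superposition, and the algorithm has a memory that is written classically and can be read in superposition. Time counts queries, gates, and memory operations.

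Let $L:=\lceil\log_2(2nd\Delta/\epsilon)\rceil$. Real numbers are stored with $O(L)$ bits, which makes rounding immaterial. A probability is *negligible* if it is at most $2^{-cL}$ for a constant $c$ as large as we wish. *With high probability* means with probability at least $1-n^{-c}$. Our algorithms make $2^{O(L)}$ subroutine calls, so a union bound handles all negligible failures. Calls made inside amplitude amplification are treated in Lemma 5.1.

**Lemma 3.2 ([BHMT02, DH96]).**

1. *Suppose a quantum subroutine runs in time $Q$, does not write to the memory, and accepts with probability at least $a_0$. Its output conditioned on acceptance can be sampled in $\tilde O(Q/\sqrt{a_0})$ time, with negligible failure probability.*
2. *Suppose $K$ of $N$ items satisfy a predicate. With $O(M)$ evaluations one can compute $\tilde K$ such that $|\tilde K-K|\le2\pi\sqrt{KN}/M+\pi^2N/M^2$ with probability at least $8/\pi^2$. If $K=0$, then $\tilde K=0$.*
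3. *The position of the minimum of $N$ values can be found with $\tilde O(\sqrt N)$ evaluations, with negligible failure probability.*

*In parts 2 and 3, the additional time per evaluation is $\tilde O(1)$.*

The next lemma is a form of quantum mean estimation [Mon15, KO23]. Appendix A.1 derives it from Lemma 3.2.

**Lemma 3.3.** *Let $u\in\mathbb{Z}^N$ have $O(L)$-bit entries, each computable in $\tilde O(1)$ time, and let $\eta\in(0,1]$. Then $\sum_iu_i$ can be estimated with additive error at most $\eta\|u\|_2$ in $\tilde O(\sqrt N/\eta)$ time, with negligible failure probability. The norm $\|u\|_2$ need not be known.*

We also use four classical results.

**Lemma 3.4 ([CW09]).** *Let $G\in\{\pm1\}^{m\times d}$ have unbiased, $\Theta(\log\frac1\delta)$-wise independent entries, with $m=\Theta(\epsilon^{-2}\log\frac1\delta)$ and sufficiently large constants. For each $v\in\mathbb{R}^d$, with probability at least $1-\delta$ we have $\|Gv\|_2/\sqrt m\in(1\pm\epsilon)\|v\|_2$.*

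We store only the short seed of $G$ and compute each entry in $\tilde O(1)$ time.

**Lemma 3.5 ([BNW22]).** *Single-source shortest paths in a directed graph with $E$ edges, $O(L)$-bit integer weights, and no negative cycle can be computed in $\tilde O(E)$ time, with negligible failure probability. Hence a feasible system of $E$ constraints $\varphi(p)-\varphi(q)\le b_{pq}$ with such integers $b_{pq}$ can be solved in $\tilde O(E)$ time.*

**Lemma 3.6 ([NN19]).** *For any $x_1,\dots,x_n\in\mathbb{R}^d$ there is a map $\iota:\mathbb{R}^d\to\mathbb{R}^m$ with $m=O(\epsilon^{-2}\log n)$ such that $\|x_p-y\|_2\le\|\iota(x_p)-\iota(y)\|_2\le(1+\epsilon)\|x_p-y\|_2$ for all $p\in[n]$ and $y\in\mathbb{R}^d$.*

**Lemma 3.7 (Bernstein's inequality).** *If $\xi_i\in[-B,B]$ are independent and $\sum_i\mathbb{E}[\xi_i^2]\le V$, then $\sum_i\xi_i$ deviates from its mean by more than $s$ with probability at most $2\exp(-\Omega(\min(s^2/V,\,s/B)))$.*

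## 4 Quantum Dimension Reduction

This section concerns the Euclidean setting. We first construct the following object, which is also all that Section 5 needs.

**Definition 4.1 (assignment oracle).** A *$\kappa$-assignment oracle* for a nonempty set $S\subseteq[n]$ is a quantum subroutine that does not write to the memory. On every input $p\in[n]$, except with negligible probability, it returns a pair $(a,r)$ such that
$$a\in S,\qquad\operatorname{dist}(p,a)\le r\le\kappa\cdot\operatorname{dist}(p,S),\qquad a=p\ \text{ if }p\in S.$$
The pair may be random.

**Lemma 4.2.** *For some $\kappa=\tilde O(1)$ and any nonempty $S\subseteq[n]$, the following can be constructed in $\tilde O(|S|\sqrt d)$ time, with negligible failure probability:*

- *a $\kappa$-assignment oracle for $S$ with running time $\tilde O(\sqrt d)$;*
- *a graph $H$ on $S$ with $\tilde O(|S|)$ edges, in which any $p,q\in S$ are joined by a path of Euclidean length at most $\kappa\cdot\operatorname{dist}(p,q)$.*

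We access the input only through two kinds of measurements.

**Observation 4.3.** *Let $p,c\in[n]$, and let $g$ be a row of a matrix from Lemma 3.4. We can estimate $\langle g,x_p-x_c\rangle$ with error at most $\eta\operatorname{dist}(p,c)$ in $\tilde O(\sqrt d/\eta)$ time. We can compute a length $\ell(p,c)\in[\operatorname{dist}(p,c),2\operatorname{dist}(p,c)]$ in $\tilde O(\sqrt d)$ time.*

*Proof.* Let $v=x_p-x_c$. For the first claim, apply Lemma 3.3 to $u_i=g_iv_i$. For the second, apply it to $u_i=v_i^2$ with $\eta=\frac12$. As $\|u\|_2\le\|v\|_2^2$, the estimate $\hat u$ satisfies $\|v\|_2\le\sqrt{2\hat u}\le\sqrt3\,\|v\|_2$. ∎

### 4.1 Noisy Quadtrees

**State of the data structure.** Take a matrix $G_0\in\{\pm1\}^{h\times d}$ from Lemma 3.4 with accuracy $\frac12$ and $h=O(L)$. Let $y_p:=G_0x_p$. These vectors are never computed. Except with negligible probability,
$$\tfrac12\operatorname{dist}(p,q)\le\|y_p-y_q\|_\infty\le2\sqrt h\,\operatorname{dist}(p,q)\qquad\text{for all }p,q\in[n].\tag{1}$$
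Set
$$J:=\lceil\log_2D\rceil,\qquad\eta_0:=\frac1{100\,h\,(J+1)},\qquad\theta:=\frac{\eta_0}{2\sqrt h},\qquad\kappa:=\frac4\theta.$$

The data structure consists of $\Theta(L)$ independent trees with levels $J,J-1,\dots,-1$. A node is a nonempty set $A\subseteq S$, and its *reference* $c_A$ is its smallest index. To *measure $p$ at $A$* means to compute, by Observation 4.3, a vector $e_p$ with
$$\|e_p-(y_p-y_{c_A})\|_\infty\le\eta_0\operatorname{dist}(p,c_A).\tag{2}$$

> **Algorithm 1: Noisy quadtrees**
>
> **Building one tree.** The root is $S$, at level $J$. For $j=J,\dots,0$:
> 1. Draw a uniformly shifted axis-parallel grid in $\mathbb{R}^h$ with cells of side $2^j/8$.
> 2. For each node $A$ at level $j$, measure every $p\in A$ at $A$.
> 3. Group the points of $A$ by the cell containing $e_p$. The groups are the children of $A$, stored in sorted order of their cells.
>
> **Query $p$.** If $p\in S$, return $(p,0)$. Otherwise:
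> 1. In each tree, start at the root. At an inner node $A$, measure $p$ at $A$ and move to the child whose cell contains $e_p$. Stop at a leaf, or when there is no such child.
> 2. Compute $\ell(p,c)$ for the reference $c$ of every visited node. Return the pair $(c,\ell(p,c))$ with the smallest length.

### 4.2 Analysis of the Noisy Quadtrees

**Lemma 4.4.** *If (1) and (2) hold, every node at level $j$ has diameter at most $2^j$. In particular, leaves have diameter $0$.*

*Proof.* This holds at the root. Suppose $p$ and $q$ belong to the same child of a node at level $j$. By (2) and induction,
$$\|y_p-y_q\|_\infty\le2^j/8+2\eta_02^j\le2^j/4.$$
By (1), $\operatorname{dist}(p,q)\le2^{j-1}$. At a leaf all distances are at most $\frac12$, hence zero. ∎

Call $q\in S$ *padded* in a tree if the following holds at every level $j\ge0$. If $A$ is the node containing $q$, then the $\ell_\infty$-ball of radius $3\eta_02^j$ around $y_q-y_{c_A}$ lies in a single cell.

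**Lemma 4.5.** *Except with negligible probability, every $q\in S$ is padded in some tree.*

*Proof.* The node containing $q$ at level $j$ is determined before the grid of that level is drawn. So the condition fails at level $j$ with probability at most $h\cdot6\eta_02^j/(2^j/8)=48h\eta_0$. Summing over $J+1$ levels, $q$ is padded in a given tree with probability at least $\frac12$. The $\Theta(L)$ trees are independent given $G_0$, and a union bound over $q$ finishes the proof. ∎

**Lemma 4.6.** *Suppose (1) and (2) hold and $q$ is padded in a tree. Let $p$ be any point that descends this tree, during the construction or as a query. Then $p$ reaches a node that contains $q$ and has diameter at most $\operatorname{dist}(p,q)/\theta$.*

*Proof.* Suppose $p$ is at the node $A\ni q$ of level $j\ge0$, and $\operatorname{dist}(p,q)\le\theta2^j$. By Lemma 4.4, $\operatorname{dist}(p,c_A)\le2^{j+1}$. Therefore
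$$\|e_p-(y_q-y_{c_A})\|_\infty\le2\eta_02^j+2\sqrt h\,\theta2^j=3\eta_02^j.$$
The same bound holds for $e_q$. Since $q$ is padded, $e_p$ and $e_q$ lie in the same cell, and $p$ moves to the child containing $q$.

Thus $p$ follows $q$ down to a leaf or to a level with $2^j<\operatorname{dist}(p,q)/\theta$. In both cases Lemma 4.4 gives the claim. ∎

*Proof of Lemma 4.2.* A measurement takes $\tilde O(\sqrt d)$ time, and each point or query is measured $\tilde O(1)$ times. This gives the running times.

For a query $p\notin S$, let $q$ be its nearest point in $S$. In a tree where $q$ is padded, Lemma 4.6 gives a visited reference $c$ with $\operatorname{dist}(p,c)\le(1+1/\theta)\operatorname{dist}(p,q)$. Then $\ell(p,c)\le\kappa\operatorname{dist}(p,S)$. As lengths never underestimate distances, the returned pair is valid.

Let $H$ join each point of each node $A$ to $c_A$. It has $\tilde O(|S|)$ edges. For $p,q\in S$, Lemma 4.6 gives a node $A$ containing both, such that the path $p,c_A,q$ has length at most $2\operatorname{dist}(p,q)/\theta$. ∎

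### 4.3 Finishing the Proof of Theorem 1.1

Take $G\in\{\pm1\}^{m\times d}$ from Lemma 3.4, with rows $g_1,\dots,g_m$ and $m=O(\epsilon^{-2}\log n)$. With high probability, $G/\sqrt m$ preserves all distances between the $n$ points up to $1\pm\epsilon/2$. Let $\eta:=\epsilon/(14\kappa^2)$.

> **Algorithm 2: Dimension reduction**
> 1. Construct the oracle and the graph $H$ of Lemma 4.2. Compute $\ell(p,c)$ for every edge $(p,c)$ of $H$.
> 2. For each $i\in[m]$ and each edge $(p,c)$, compute an estimate $b_i(p,c)$ of $\langle g_i,x_p-x_c\rangle$ with error at most $\eta\operatorname{dist}(p,c)$.
> 3. For each $i\in[m]$, find $\varphi_i:S\to\mathbb{Z}$ such that every edge satisfies
> $$\lceil b_i(p,c)-\eta\,\ell(p,c)\rceil\le\varphi_i(p)-\varphi_i(c)\le\lfloor b_i(p,c)+\eta\,\ell(p,c)\rfloor.$$
> 4. Output $\phi(p):=(\varphi_1(p),\dots,\varphi_m(p))/\sqrt m$.
>
> For a later point $p\notin S$, obtain $(a,r)$ from the oracle, compute $b_i(p,a)$ as in step 2, and set $\varphi_i(p):=\varphi_i(a)+b_i(p,a)$.

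*Proof of Theorem 1.1.* The system in step 3 is feasible, because the integers $\langle g_i,x_p\rangle$ satisfy it. So Lemma 3.5 solves it in $\tilde O(|S|)$ time. Step 2 dominates the running time, with $\tilde O(m|S|\sqrt d/\eta)=\tilde O(|S|\sqrt d/\epsilon^3)$. A later point costs $\tilde O(\sqrt d/\epsilon^3)$.

Let $\mathrm{err}_i(p):=\varphi_i(p)-\langle g_i,x_p\rangle$. Along an edge $(p,c)$, this function changes by at most $\eta\,\ell(p,c)+\eta\operatorname{dist}(p,c)\le3\eta\operatorname{dist}(p,c)$. Summing along a short path of $H$ gives
$$|\mathrm{err}_i(p)-\mathrm{err}_i(q)|\le3\eta\kappa\operatorname{dist}(p,q)\qquad\text{for }p,q\in S.$$
For a later point $p$ and any $q\in S$, we have $\operatorname{dist}(p,a)\le\kappa\operatorname{dist}(p,q)$ and $\operatorname{dist}(a,q)\le2\kappa\operatorname{dist}(p,q)$. Hence
$$|\mathrm{err}_i(p)-\mathrm{err}_i(q)|\le\eta\operatorname{dist}(p,a)+3\eta\kappa\operatorname{dist}(a,q)\le7\eta\kappa^2\operatorname{dist}(p,q).$$
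In both cases the bound is at most $\frac\epsilon2\operatorname{dist}(p,q)$ for each of the $m$ coordinates. Consequently,
$$\big\|\phi(p)-\phi(q)-G(x_p-x_q)/\sqrt m\big\|_2\le\tfrac\epsilon2\operatorname{dist}(p,q),$$
and the theorem follows from the choice of $G$. ∎

## 5 From Assignment Oracles to Coresets

This section treats both settings at once. We use $\kappa$-assignment oracles only for sets of size $\tilde O(k)$, and we write $Q$ for their running time.

- In the Euclidean setting, Lemma 4.2 gives $\kappa=\tilde O(1)$ and $Q=\tilde O(\sqrt d)$.
- In the metric setting, minimum finding over $S$ gives $\kappa=1$ and $Q=\tilde O(\sqrt k)$.

In either case an oracle is built in $\tilde O(kQ)$ time.

**State of the algorithm.** We keep a growing set $S$ and an oracle for it. For a *triple* $\omega=(p,a,r)$, let $\mu(\omega)$ be the probability that the oracle answers $(a,r)$ on input $p$. In this definition, answers violating Definition 4.1 are replaced by a fixed valid answer. The triples of each point have total mass $1$.

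For a function $\pi$ from triples to $[0,1]$, let $M(\pi):=\sum_\omega\mu(\omega)\pi(\omega)$. A *$\pi$-draw* returns
$$\omega\ \text{ with probability }\ \frac{\mu(\omega)\pi(\omega)}{M(\pi)+k},\qquad\text{a dummy }\bot\ \text{ with probability }\ \frac k{M(\pi)+k}.$$

**Lemma 5.1.** *If $\pi$ is computable in $\tilde O(1)$ time, a $\pi$-draw can be produced in $\tilde O(Q\sqrt{n/k})$ time, up to negligible total variation distance.*

*Proof.* Choose one of $n+k$ slots uniformly. If it is one of the last $k$, accept with output $\bot$. If it is $p\in[n]$, run the oracle and accept the resulting triple $\omega$ with probability $\pi(\omega)$. The acceptance probability is at least $k/(2n)$, so Lemma 3.2(1) gives the time bound. Conditioning on acceptance increases the negligible effect of invalid answers by a factor $O(n)$, which leaves it negligible. ∎

### 5.1 Bicriteria Approximation

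The first stage is adaptive sampling in batches, in the style of [MP04, ADK09, BMVKV12].

> **Algorithm 3: Bicriteria approximation**
>
> Start with $S=\{1\}$ and repeat $\lceil\log_4(3nD^z)\rceil+1$ times:
> 1. Build an assignment oracle for $S$.
> 2. For every power of two $f\in[\frac1{8k},nD^z]$, make $\Theta(\kappa^zkL)$ draws with $\pi_f(p,a,r):=\min(1,r^z/f)$.
> 3. Add all drawn points to $S$.

**Lemma 5.2.** *Algorithm 3 makes $\tilde O(k)$ draws, so $|S|=\tilde O(k)$. Except with negligible probability, with $\alpha:=2\cdot8^z$,*
$$\operatorname{cost}(S)\le\alpha\,\mathrm{OPT}\qquad\text{and}\qquad\max_p\operatorname{dist}(p,S)^z\le\alpha\,\mathrm{OPT}/k.$$

*Proof.* There are $O(L)$ rounds and $O(L)$ values of $f$, which gives the number of draws.

Consider a round that starts with $\Phi:=\operatorname{cost}(S)>0$, so that $\Phi\ge1$. Take the power of two $f\in(\frac\Phi{8k},\frac\Phi{4k}]$. Then $M(\pi_f)\le\kappa^z\Phi/f\le8\kappa^zk$. Hence, except with negligible probability, the round draws a point from any fixed set $Y$ with
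$$\sum_{p\in Y}\min\big(1,\operatorname{dist}(p,S)^z/f\big)\ge4^{-z}/2.\tag{3}$$
Applying this to singletons shows that after the round every point has $\operatorname{dist}(p,S)^z\le\Phi/(4k)$.

Now let $P$ be a cluster of an optimal solution, with center $c$ and optimal cost $|P|s^z$. Put $t:=\operatorname{dist}(c,S)$. The cost $\Phi_P$ of $P$ under $S$ is at most $2^{z-1}|P|(s^z+t^z)$. If $t\le4s$, this is at most $8^z|P|s^z$.

Suppose instead that $t>4s$ and $\Phi_P\ge f$. By Markov's inequality, $Y:=\{p\in P:\operatorname{dist}(p,c)\le2s\}$ contains at least half of $P$. Each $p\in Y$ satisfies
$$\operatorname{dist}(p,S)^z\ge(t/2)^z\ge\frac{\Phi_P}{4^z|P|}\ge\frac f{4^z|P|}.$$
So (3) holds, a point of $Y$ is drawn, and after the round $t\le2s$.

The remaining clusters have $\Phi_P<f$ and cost at most $kf\le\Phi/4$ together. Thus the cost after the round is at most $\Phi/4+8^z\mathrm{OPT}$.

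Before the last round we therefore have $\Phi\le\frac13+\frac43\cdot8^z\mathrm{OPT}$. Since $\Phi=0$ or $\Phi\ge1$, this implies $\Phi\le\alpha\,\mathrm{OPT}$. The last round gives the bound on the maximum. ∎

From now on $S$, its oracle, and $\mu$ are fixed.

### 5.2 Estimating the Masses of Clusters and Rings

**Lemma 5.3.** *Suppose the triples are partitioned into $K=\tilde O(k)$ known classes, and the class of a triple is computable in $\tilde O(1)$ time. With $\tilde O(k)$ draws and negligible failure probability, we can compute for every class $A$ an integer $\nu(A)\ge1$ such that*
$$\mu(A)/8\le\nu(A)\le\max(1,\mu(A)).$$

*Proof.* Initially all classes are active. We process $g=2^{\lceil\log_2n\rceil},\dots,2,1$, keeping the invariant that active classes have mass at most $8g$.

Let $\pi$ be $1/g$ on active classes and $0$ elsewhere, so that $M(\pi)\le8K$. Make $T=\Theta((K+k)L)$ draws. The quantity $\lambda:=T/(M(\pi)+k)$ is at least a large multiple of $L$. The number $N_A$ of draws in an active class $A$ has mean $\lambda\mu(A)/g$, and the number $N_\bot$ of dummies has mean $\lambda k$. If $N_A\ge2N_\bot/k$, we set $\nu(A):=g$ and deactivate $A$.

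By Chernoff bounds, the threshold $2N_\bot/k$ lies in $[1.5\lambda,2.5\lambda]$. Also $N_A<1.5\lambda$ whenever $\mu(A)<g$, and $N_A\ge2.5\lambda$ whenever $\mu(A)>4g$. So a deactivated class has $g\le\mu(A)\le8g$. A class that stays active has $\mu(A)\le4g$, which preserves the invariant. Classes still active at the end receive $\nu(A):=1$. ∎

We apply the lemma to two partitions.

- The *cluster* $C_a$ consists of the triples with second entry $a$. Since $a$ is assigned to itself, $\mu(C_a)\ge1$.
- The *ring* $R_j$ consists of the triples with $2^j\le r<2^{j+1}$. There are $O(L)$ rings, and the triples with $r=0$ form one further class.

For $\omega\in C_a\cap R_j$, define the positive integer
$$W(\omega):=\min\big(\nu(C_a),\ \lceil\nu(R_j)/k\rceil\big).$$
For $\omega\in C_a$ with $r=0$, let $W(\omega):=\nu(C_a)$. Put $\beta:=(1+2^z)\kappa^z\alpha=\tilde O(1)$.

**Lemma 5.4.** *We have $M(1/W)=\tilde O(k)$ and $\sum_\omega\mu(\omega)r^z\le\beta\,\mathrm{OPT}$. Every triple $\omega=(p,a,r)$ of positive mass satisfies*
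$$W(\omega)\le\mu(C_a)\qquad\text{and}\qquad W(\omega)\,r^z\le\beta\,\mathrm{OPT}/k.$$

*Proof.* By Lemma 5.3,
$$M(1/W)\le\sum_a\frac{\mu(C_a)}{\nu(C_a)}+k\sum_j\frac{\mu(R_j)}{\nu(R_j)}\le8|S|+O(kL).$$
By Lemma 5.2, $\sum_\omega\mu(\omega)r^z\le\kappa^z\alpha\,\mathrm{OPT}$. Also $W(\omega)\le\nu(C_a)\le\mu(C_a)$.

For $\omega\in R_j$ we have $W(\omega)\le1+\mu(R_j)/k$. Lemma 5.2 gives $r^z\le\kappa^z\alpha\,\mathrm{OPT}/k$. The values of $r$ within a ring differ by a factor of at most $2$, so $\mu(R_j)r^z\le2^z\kappa^z\alpha\,\mathrm{OPT}$. Together these give the last inequality. ∎

### 5.3 Sampling the Coreset

The last stage is importance sampling. Its analysis splits each cost into the cost of the assigned center and a correction, as in [FL11, CSS21].

Let $\epsilon':=\epsilon/\beta$. Let $\Gamma:=L$ in the metric setting and $\Gamma:=L^2/\epsilon^2$ in the Euclidean setting. Using the upper bound on $M(1/W)$ from Lemma 5.4, choose $T=\tilde O(k\Gamma\epsilon^{-\zeta})$ such that
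$$\lambda:=\frac T{M(1/W)+k}\ \ge\ c_0\,\Gamma\,\epsilon'^{-\zeta}$$
for a large constant $c_0$.

> **Algorithm 4: Coreset**
> 1. Make $T$ draws with $\pi=1/W$ and discard the dummies.
> 2. For each drawn triple $\omega=(p,a,r)$, add $p$ to $\Omega$ with weight $w$ proportional to $W(\omega)$. Scale the weights so that they sum to $n$.

For a function $F$ on triples, let $\langle F\rangle:=\lambda^{-1}\sum W(\omega)F(\omega)$, where the sum is over the drawn triples. This is an unbiased estimator of $\sum_\omega\mu(\omega)F(\omega)$.

Let $\mathcal E$ be the event that $\langle\mathbf 1_{C_a}\rangle\in(1\pm\epsilon')\mu(C_a)$ for every $a\in S$. Since $W\le\mu(C_a)$ on $C_a$, Lemma 3.7 applies with $B=\mu(C_a)/\lambda$ and $V=\mu(C_a)^2/\lambda$. So $\mathcal E$ fails with negligible probability.

Call $\psi:[n]\to\mathbb{R}_{\ge0}$ *admissible* if $|\psi(p)-\psi(q)|\le2\operatorname{dist}(p,q)$ for all $p,q$, and $\Psi:=\sum_p\psi(p)^z\ge2^{-z}\mathrm{OPT}$.

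**Lemma 5.5.** *For every admissible $\psi$ there is an event $\mathcal E_\psi$, failing with probability at most $2\exp(-\Omega(c_0k\Gamma))$, such that on $\mathcal E\cap\mathcal E_\psi$,*
$$\sum_{p\in\Omega}w(p)\psi(p)^z\in(1\pm O(\epsilon))\Psi.$$
*If $\mathrm{OPT}=0$, then $\mathcal E$ alone suffices.*

*Proof.* For $\omega=(p,a,r)$, put $u(\omega):=\psi(p)^z-\psi(a)^z$ and $t:=\psi(a)+2r$. Since $|\psi(p)-\psi(a)|\le2r$,
$$|u(\omega)|\le2z\,r\,t^{z-1}.\tag{4}$$
As $t\le\psi(p)+4r$, Lemma 5.4 gives
$$\sum_a\mu(C_a)\psi(a)^z\le\sum_\omega\mu(\omega)t^z=O(\Psi+\beta\,\mathrm{OPT})=O(\beta\Psi).\tag{5}$$

Call $\omega$ *near* if $r\le\epsilon'\psi(a)$, and *far* otherwise. We estimate the three terms of $\psi(p)^z=\psi(a)^z+u\mathbf 1_{\mathrm{near}}+u\mathbf 1_{\mathrm{far}}$ separately.

*Centers.* On $\mathcal E$, the error for the first term is at most $\epsilon'\sum_a\mu(C_a)\psi(a)^z$. This is $O(\epsilon\Psi)$ by (5).

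*Near triples.* Here $|u|=O(\epsilon')\psi(a)^z$ by (4). So on $\mathcal E$, both the true sum and its estimate have absolute value $O(\epsilon\Psi)$.

*Far triples.* If $\mathrm{OPT}=0$, then $r=0$ always and there are no far triples. Otherwise, a far triple has $2\le t/r\le3/\epsilon'$, so (4) gives
$$|u|=O(\epsilon'^{1-z})\,r^z,\qquad u^2=O\big(r^zt^z(t/r)^{z-2}\big)=O(\epsilon'^{2-\zeta})\,r^zt^z.$$
A draw contributes $Wu/\lambda$ to $\langle u\mathbf 1_{\mathrm{far}}\rangle$, and $Wr^z=O(\beta\Psi/k)$ by Lemma 5.4. Using (5), we may apply Lemma 3.7 with
$$B=O\Big(\frac{\epsilon'^{1-z}\beta\Psi}{k\lambda}\Big),\qquad V=\frac1\lambda\sum_{\omega\text{ far}}\mu(\omega)W(\omega)u(\omega)^2=O\Big(\frac{\epsilon'^{2-\zeta}\beta^2\Psi^2}{k\lambda}\Big).$$
Let $\mathcal E_\psi$ be the event that this estimate has error at most $\epsilon\Psi=\epsilon'\beta\Psi$. It fails with probability at most $2\exp(-\Omega(k\lambda\epsilon'^\zeta))\le2\exp(-\Omega(c_0k\Gamma))$.

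Thus $\langle\psi(p)^z\rangle\in(1\pm O(\epsilon))\Psi$. The weighted sum in the lemma equals this estimate multiplied by $n/\langle1\rangle$, and $\langle1\rangle\in(1\pm\epsilon')n$ on $\mathcal E$. ∎

**Lemma 5.6.** *Except with negligible probability, $(\Omega,w)$ is an $O(\epsilon)$-coreset.*

*Proof.* Every function $\operatorname{dist}(\cdot,X)$ with $1\le|X|\le k$ is admissible. If $\mathrm{OPT}=0$, Lemma 5.5 covers all of them at once. In the metric setting there are at most $n^k$ such functions, and a union bound suffices.

It remains to treat the Euclidean setting with $\mathrm{OPT}>0$. Then two distinct points share an optimal center, so $\mathrm{OPT}^{1/z}\ge\frac12$. As in [HV20, BJKW21], we use the map $\iota$ of Lemma 3.6, for the analysis only.

Fix an $\frac\epsilon{4n}$-net of the ball of radius $8D/\epsilon$ around $\iota(x_1)$ in $\mathbb{R}^m$. It has size $2^{O(mL)}=2^{O(\Gamma)}$. Each set $Y$ of at most $k$ net points defines a function $\psi_Y(p):=\min_{y\in Y}\|\iota(x_p)-y\|_2$, which satisfies the Lipschitz condition. By a union bound, Lemma 5.5 holds for all admissible functions among these $2^{O(k\Gamma)}$ choices.

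Now fix a set $X$ of at most $k$ centers. If $\operatorname{dist}(x_1,X)\ge D/\epsilon$, all input points have the same distance to $X$ up to $1\pm\epsilon$. The claim follows because the weights sum to $n$.

Otherwise, a center farther than $4D/\epsilon$ from $x_1$ is nearest to no input point, and we discard it. Round the images under $\iota$ of the other centers to a set $Y$ of net points. For every $p$,
$$|\psi_Y(p)-\operatorname{dist}(p,X)|\le\epsilon\operatorname{dist}(p,X)+\frac\epsilon{4n}.$$
Consider any weighting of total weight $n$. By Minkowski's inequality, the additive term changes the $z$-th root of the weighted cost by at most $\epsilon/4\le\frac\epsilon2\operatorname{cost}(X)^{1/z}$. Since $\iota$ does not contract distances, $\psi_Y$ is admissible. Applying the same estimate to the unit weights and to $w$ transfers the guarantee of Lemma 5.5 from $\psi_Y$ to $X$. ∎

**Corollary 5.7.** *An $\epsilon$-coreset of size $\tilde O(k\Gamma\epsilon^{-\zeta})$ can be computed in $\tilde O(Q\sqrt{nk}\,\Gamma\epsilon^{-\zeta})$ time. Its weights are proportional to integers in $[n]$.*

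*Proof.* Rescale $\epsilon$ by a constant. We build $O(L)$ oracles, each in time $\tilde O(kQ)\le\tilde O(Q\sqrt{nk})$. We make $\tilde O(k\Gamma\epsilon^{-\zeta})$ draws, each in time $\tilde O(Q\sqrt{n/k})$. Finally, $W\le\mu(C_a)\le n$. ∎

## 6 From Coresets to $(k,z)$-Clustering

### 6.1 A Quantum Greedy Algorithm

**Lemma 6.1.** *Let $\Omega$ consist of $N$ points of a metric space with integer weights $w(p)\in[n]$. In $\tilde O(N^{3/2})$ time, a quantum algorithm finds at most $k$ centers whose weighted cost is at most $4\cdot81^z$ times that of the best $k$ centers in $\Omega$.*

We use the greedy algorithm of Mettu and Plaxton [MP03], in a form close to the simplification by Dupré la Tour and Saulpic [DS24]. We may assume $k<N$.

A *ball* is a pair $(x,r)$, where $x\in\Omega$ and $r$ is a power of $4$ in $[\frac1{64},4D]$. Write $w(x,r)$ for the total weight within distance $r$ of $x$. Given the current centers $C$, the ball is *available* if $\operatorname{dist}(x,C)>20r$, where $\operatorname{dist}(x,\emptyset)=\infty$.

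> **Algorithm 5: Greedy clustering**
> 1. For every ball, compute a value with $r^zw(x,r)\le\operatorname{val}(x,r)\le2r^zw(x,r)$.
> 2. Set $C=\emptyset$. Scan the balls in non-increasing order of value, until $|C|=k$ or the list ends.
> 3. Whenever the scanned ball is available, start a *chain* at it. The successor of $(x,r)$ in the chain is a ball $(x',r/4)$ of maximum value subject to $\operatorname{dist}(x,x')\le6r$. When the chain reaches radius $\frac1{64}$, add the center of its last ball to $C$.

*Proof of Lemma 6.1.* There are $\tilde O(N)$ balls. For nonnegative $u$ we have $\|u\|_2\le\sum_iu_i$, so Lemma 3.3 computes each value in $\tilde O(\sqrt N)$ time. Testing availability is one minimum finding over $C$. Finding a successor is one maximum finding over $\Omega$. There are $\tilde O(N)$ operations of each kind, for a total of $\tilde O(N^{3/2})$ time. The approximation ratio is proved in Appendix A.2. ∎

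### 6.2 Putting Everything Together

In Euclidean space a faster classical algorithm is available. It runs the graph algorithm of [DS24] on the spanner of Har-Peled, Indyk, and Sidiropoulos [HIS13]. The extension of that algorithm to vertex weights is given in [CFS26, Appendix B].

**Lemma 6.2 ([HIS13, DS24, CFS26]).** *For every constant $\delta>0$, an $O(1)$-approximate $(k,z)$-clustering of $N$ weighted points in $\mathbb{R}^m$, with centers among these points, can be computed by a randomized algorithm in $\tilde O(mN^{1+\delta})$ time.*

*Proof of Theorems 1.2 and 1.3.* The coreset bounds are Corollary 5.7 with the respective values of $Q$ and $\Gamma$.

To find centers, compute a $\frac12$-coreset $\Omega$, of size $N=\tilde O(k)$. Moving each center of an optimal solution to its nearest point in $\Omega$ at most doubles its distance to any point of $\Omega$. So some $k$ points of $\Omega$ have weighted cost at most $\frac32\cdot2^z\,\mathrm{OPT}$. By the coreset property, a constant-factor approximation within $\Omega$ therefore has cost $O(\mathrm{OPT})$ on the input.

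In the metric setting, apply Lemma 6.1. It takes $\tilde O(k^{3/2})\le\tilde O(k\sqrt n)$ time.

In the Euclidean setting, embed $\Omega$ by Theorem 1.1 with $\epsilon=\frac12$. This takes $\tilde O(k\sqrt d)\le\tilde O(\sqrt{nkd})$ time and changes all costs within $\Omega$ by a constant factor. Then apply Lemma 6.2, which takes $\tilde O(k^{1+\delta})$ time and makes no further queries. ∎

## 7 Lower Bounds

### 7.1 An Adversary Bound for Finding Outliers

We adapt the adversary method of Ambainis [Amb02] to algorithms that output a set of indices.

**Lemma 7.1.** *Let $\mathcal R\subseteq\mathcal X\times\mathcal Y$ be a nonempty relation between inputs, in which each pair $(x,y)$ has a label $p(x,y)\in[n]$. Suppose that:*

1. *Each $x\in\mathcal X$ has exactly $s$ partners, and at most $l$ of them differ from it at any given query position.*
2. *Each $y\in\mathcal Y$ has exactly $s'$ partners, and at most $l'$ of them differ from it at any given query position.*
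3. *For each $x\in\mathcal X$, every label occurs on at most a $2/n$ fraction of its pairs.*

*Consider an algorithm that always outputs at most $n/20$ indices. Suppose that for every $(x,y)\in\mathcal R$, its output on $y$ contains $p(x,y)$ with probability at least $2/3$. Then it makes $\Omega(\sqrt{ss'/(ll')})$ queries.*

*Proof.* Defer all measurements, and let $\chi_x$ be the current state on input $x$. Let $Z:=\mathbb{E}|\langle\chi_x,\chi_y\rangle|$ for a uniform pair in $\mathcal R$. Initially $Z=1$, and only queries change $Z$.

Let $\chi_{x,e}$ be the component of $\chi_x$ that queries position $e$. One query changes $Z$ by at most
$$2\,\mathbb{E}\sum_{e:\,x_e\ne y_e}\|\chi_{x,e}\|\,\|\chi_{y,e}\|\le2\sqrt{\frac ls}\sqrt{\frac{l'}{s'}},$$
by the Cauchy–Schwarz inequality and conditions 1 and 2.

At the end, let $\Pi$ project onto the outputs containing $p(x,y)$. Then
$$|\langle\chi_x,\chi_y\rangle|\le\|\Pi\chi_x\|+\|(I-\Pi)\chi_y\|\le\|\Pi\chi_x\|+1/\sqrt3.$$
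By condition 3, $\mathbb{E}\|\Pi\chi_x\|^2\le\frac n{20}\cdot\frac2n=\frac1{10}$. So the final value of $Z$ is at most $1/\sqrt{10}+1/\sqrt3<0.9$, and the bound follows. ∎

### 7.2 Proof of Theorem 1.4

**Metric spaces.** Let $t:=\lfloor k/2\rfloor$, and call the first $k-t$ points *anchors*. Each anchor has its own class. Every other point either belongs to the class of an anchor or is an *outlier*, which forms a class by itself. Distinct points are at distance $1$ within a class and at distance $\Delta$ otherwise. This is a metric.

Let $\mathcal X$ and $\mathcal Y$ be the inputs with exactly $t-1$ and exactly $t$ outliers. Relate $x$ to $y$, with label $p$, if $y$ arises from $x$ by turning the non-anchor $p$ into an outlier. Then $s=n-k+1\ge n/2$ and $s'=t(k-t)$. The labels at a fixed $x$ are distinct, so condition 3 holds.

Fix a query position $(u,v)$. Related inputs differ there only if their label is $u$ or $v$, so $l\le2$. For a fixed $y$, a partner can differ there only if exactly one of $u,v$ is an outlier of $y$. That partner must put this outlier into the class of the other point. Hence $l'\le1$.

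An input $y\in\mathcal Y$ has $k$ classes, so $\mathrm{OPT}\le n$. A solution that omits an outlier costs at least $\Delta>\rho n$. Thus every $\rho$-approximate solution contains all outliers.

The same holds for a $\frac12$-coreset. To see this, let $X$ contain one point of each class. If the coreset omits the outlier $p$, it gives the same cost to $X$ and to $X\setminus\{p\}$. But their true costs are at most $n$ and more than $3n$, a contradiction.

Lemma 7.1 now gives $\Omega(\sqrt{n\,t(k-t)})=\Omega(k\sqrt n)$ queries.

**Euclidean spaces.** Let $t:=k-1$. Each $x_p$ is either $0$ or an *outlier*, whose only nonzero coordinate has value $p$. Define $\mathcal X$, $\mathcal Y$, and the relation as before.

Now $s=(n-t+1)d$ and $s'=t$. Related inputs differ in a single position, so $l=l'=1$. At a fixed $x$, each label occurs on at most a $1/(n-t+1)\le2/n$ fraction of the pairs.

An input in $\mathcal Y$ has exactly $k$ distinct points, so $\mathrm{OPT}=0$. Every approximate solution must therefore contain all outliers. If it reports a center as a vector, the nonzero coordinate reveals the index. A coreset must also contain each outlier, since otherwise it gives cost zero to the other $k-1$ distinct points. Lemma 7.1 gives $\Omega(\sqrt{nkd})$ queries.

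**Embeddings.** Use the Euclidean instances with $k=\lfloor n/20\rfloor$. Under an embedding of finite distortion, the outliers are exactly the points whose image differs from the most frequent image. So computing such an embedding takes $\Omega(n\sqrt d)$ queries. ∎

## Appendix A: Missing Proofs

### A.1 Proof of Lemma 3.3

Let the absolute values of the entries have $B=O(L)$ bits. For a bit position $b$ and a sign $\sigma$, let $K_{b,\sigma}$ count the entries of sign $\sigma$ whose absolute value has bit $b$ set. Then
$$\sum_iu_i=\sum_{b,\sigma}\sigma2^bK_{b,\sigma}\qquad\text{and}\qquad2^b\sqrt{K_{b,\sigma}}\le\|u\|_2.$$
Put $\vartheta:=\eta/(34B)$. Estimate each count by Lemma 3.2(2) with $M=\lceil\sqrt N/\vartheta\rceil$, taking the median of $\Theta(L)$ runs.

A zero count is estimated exactly. A count $K\ge1$ is estimated with error at most $2\pi\vartheta\sqrt K+\pi^2\vartheta^2\le17\vartheta\sqrt K$. So each of the $2B$ terms has error at most $17\vartheta\|u\|_2$, and the total error is at most $\eta\|u\|_2$. ∎

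### A.2 Approximation Ratio of Algorithm 5

If the scan ends with fewer than $k$ centers, no ball is available. Then every point is within distance $20/64<1$ of $C$, and the cost is zero. So assume there are $k$ chains. We use three facts.

- $\operatorname{val}(x,r)$ is non-decreasing in $r$, because $4^z\ge2$.
- If $(x,r)$ is in a chain, the centers of all later balls of that chain are within $6r(1+\frac14+\cdots)=8r$ of $x$.
- A scanned ball is unavailable at the end. Hence the first ball of every chain has at least the value of any ball that is available at the end.

**Claim A.1.** *Let $(x,r)$ belong to one chain, and let $(y,s)$ belong to a later chain with first ball $(x',r')$. If $\operatorname{dist}(x,y)\le2r+2s$, then $r'\le r/4$, and $(x,r)$ has a successor of value at least $\operatorname{val}(x',r')$.*

*Proof.* As $s\le r'$ and $\operatorname{dist}(y,x')\le8r'$, we have $\operatorname{dist}(x,x')\le2r+10r'$. The earlier chain opened a center within $8r$ of $x$, and $(x',r')$ was still available afterwards. Thus $20r'<10r+10r'$, which gives $r'\le r/4$. Now $\operatorname{dist}(x,x')\le6r$, so the successor of $(x,r)$ has value at least $\operatorname{val}(x',r/4)\ge\operatorname{val}(x',r')$. ∎

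Let $X\subseteq\Omega$ be a best set of at most $k$ centers. In the rest of the proof, all costs are weighted costs on $\Omega$.

**Upper bound on the cost of $C$.** For $\gamma\in X$ with $\operatorname{dist}(\gamma,C)>0$, let $r_\gamma$ be the largest radius for which $(\gamma,r_\gamma)$ is available at the end. Put $v_\gamma:=\operatorname{val}(\gamma,r_\gamma)$. If $\operatorname{dist}(\gamma,C)=0$, put $r_\gamma=v_\gamma=0$.

In both cases $\operatorname{dist}(\gamma,C)\le80r_\gamma$. So a point $p$ whose nearest center in $X$ is $\gamma$ has $\operatorname{dist}(p,C)\le81\max(\operatorname{dist}(p,\gamma),r_\gamma)$. Therefore
$$\operatorname{cost}(C)\le81^z\Big(\operatorname{cost}(X)+\sum_{\gamma\in X}v_\gamma\Big).\tag{6}$$

**Lower bound on the cost of $X$.** Call a chain ball $(x,r)$ *missed* if $\operatorname{dist}(x,X)>2r$. Every point in a missed ball of radius $r$ is farther than $r$ from $X$. By Claim A.1, chain balls of equal radius are disjoint. Summing a geometric series for each point gives
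$$\sum_{(x,r)\text{ missed}}\operatorname{val}(x,r)\le2\cdot\tfrac43\operatorname{cost}(X).\tag{7}$$

**Comparing the two bounds.** Fix $0<\tau\le\max_\gamma v_\gamma$. In each chain, select the last ball of value at least $\tau$. Such a ball exists by the third fact, and its successor, if any, has value less than $\tau$. By Claim A.1, the $k$ selected balls remain pairwise disjoint when their radii are doubled.

A center $\gamma\in X$ with $v_\gamma\ge\tau$ lies in none of the doubled balls. Indeed, suppose $\operatorname{dist}(\gamma,x)\le2r$ for a selected ball $(x,r)$. Then $\operatorname{dist}(\gamma,C)\le10r$, so $r_\gamma\le r/4$. The successor of $(x,r)$ would then have value at least $\operatorname{val}(\gamma,r/4)\ge v_\gamma\ge\tau$, a contradiction.

Every other center of $X$ lies in at most one doubled ball. Hence the number of missed balls of value at least $\tau$ is at least $|\{\gamma\in X:v_\gamma\ge\tau\}|$. Integrating over $\tau$ shows that $\sum_\gamma v_\gamma$ is at most the left side of (7). By (6),
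$$\operatorname{cost}(C)\le81^z\big(1+\tfrac83\big)\operatorname{cost}(X)\le4\cdot81^z\operatorname{cost}(X).\qquad∎$$

## Appendix B: Relation to Earlier Techniques

Randomly shifted quadtrees and their padding analysis are standard; see [Ind01]. Recording a point by its displacement from a nearby point, at a precision proportional to their distance, is the basis of the metric sketches of Indyk and Wagner [IW17]. Their construction knows all the points exactly. Section 4 must find the nearby points from noisy measurements, and it reconciles these measurements through difference constraints.

Estimating all cluster sizes at once with $\tilde O(\sqrt{nk})$ evaluations is also a step in [XCLJ23], where the clusters form a fixed partition. Lemma 5.3 is a constant-factor version that allows random assignments.
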